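# Schrödinger representations of star products on coisotropic submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordemann, Neumaier and Waldmann showed that integration over $Q\subset T^*Q$ is positive for a Weyl-ordered star product, and that its GNS representation is the Schrödinger representation. We extend this theorem to arbitrary Hermitian star products on Poisson manifolds and to coisotropic submanifolds satisfying a cohomological condition, including all hypersurfaces. For coisotropic graphs we give a necessary and sufficient condition. Two examples show that some condition is needed. In the first, modules exist, but positivity imposes an inequality on the characteristic class. The second is a closed coisotropic submanifold of $\mathbb R^{18}$ that carries no module over any star product.

## 1. Setting and results

Functions are smooth and complex-valued, and differential operators have locally bounded order. Star products on a Poisson manifold $M$ are bidifferential and unital, with $[f,g]_\star=i\lambda\{f,g\}+O(\lambda^2)$. A star product is *Hermitian* if $\overline{f\star g}=\bar g\star\bar f$. We write $X_f=\{f,\cdot\}$.

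Let $\iota:C\to M$ be a coisotropic submanifold, closed as a subset, with vanishing ideal $I$. Fix a positive density $\mu$ on $C$. Put $\langle u,v\rangle=\int_C\bar uv\,\mu$, and write $D^*$ for the formal adjoint of $D$. Let $\mathcal A_C\subset C^\infty(M)[[\lambda]]$ be the ideal of series whose coefficients have supports meeting $C$ in compact sets.

An *operator along $C$* is a map $f\mapsto\iota^*(Df)$, with $D$ a differential operator on $M$. A *$k$-cochain* is a locally finite sum of maps $(f_1,\dots,f_k)\mapsto(R_1f_1)\cdots(R_kf_k)D$, where the $R_j$ are operators along $C$ and $D$ is a differential operator on $C$.

A *representation on $C$* is a series of 1-cochains $\rho=\iota^*+\sum_{r\ge1}\lambda^r\rho_r$ with $\rho(f\star g)=\rho(f)\rho(g)$. It is a *$*$-representation* if $\rho(\bar f)=\rho(f)^*$.

**Definition.** Let $\star$ be Hermitian. A *Schrödinger functional* on $C$ is a $\mathbb C[[\lambda]]$-linear map $\omega:\mathcal A_C\to\mathbb C[[\lambda]]$ such that
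$$\omega(\bar f\star g)=\langle Rf,Rg\rangle\qquad(f,g\in\mathcal A_C)\tag{1}$$
for some series $R=\iota^*+O(\lambda)$ of operators along $C$.

Such a functional is positive, and its GNS representation is a $*$-representation on the wave functions $C_0^\infty(C)[[\lambda]]$ (Proposition 5).

### Previous results

The GNS theorem of [BNW, Proposition 4.2 and Theorem 4.3] says that integration over $Q\subset T^*Q$ is a Schrödinger functional for the Weyl-ordered product $\star_W$. The WKB theorem there treats graphs of closed one-forms.

Magnetic fields and line bundles were added in [BNPW]. Gutt and Waldmann [GW] treated the zero level of the momentum map of a free proper action, for strongly invariant star products. Bursztyn and Waldmann [BW] showed that every classical positive functional has a positive deformation, but their theorem does not determine the GNS space.

More is known about representations without positivity.

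- They exist on hypersurfaces (Glößner; see [BGHHW]). In general the obstructions lie in a second Lie algebroid cohomology group [CF].
- For symplectic $M$, Bordemann [B] settled the Lagrangian case, treated smooth reduced spaces, and computed obstructions up to third order.
- Homogeneous star products on duals of Lie algebroids are treated in [DES].
- Willwacher [Wi] found a zero of a Poisson structure that cannot be quantized for a certain class of star products. He left open whether other star products quantize it.

### New results

Let $N$ be the real normal bundle of $C$. Sections of $\Lambda^kN$ are alternating forms on $I/I^2$. They carry the Lie algebroid differential $d_C$, given by the de Rham formula with $X_f$ and $\{\,,\}$. For example,
$$d_CY(f,g)=X_fY(g)-X_gY(f)-Y(\{f,g\}).$$
Denote the cohomology by $H^k_P(C)$. For symplectic $M$ it is the leafwise cohomology of the null foliation. Evaluating forms on the fields $X_f$, $f\in I$, gives a map $H^k_{dR}(C)\to H^k_P(C)$. For symplectic $M$, let $c(\star)\in\lambda H^2_{dR}(M;\mathbb C)[[\lambda]]$ be the Fedosov class.

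**Theorem 1 (general GNS theorem).** *Let $\star$ be any Hermitian star product on a Poisson manifold $M$. For every $\mu$, a Schrödinger functional on $C$ exists in each of the following cases.*

*(a) $H^2_P(C)=0$.*

*(b) $H^1_{dR}(C)\to H^1_P(C)$ is onto, and $\star$ has a representation on $C$.*

*(c) $M$ is symplectic, $C$ has a smooth symplectic reduction $\pi:C\to M_{\rm red}$, and $\iota^*c(\star)$ is pulled back from $M_{\rm red}$.*

*In addition:*

*(d) If $M$ is symplectic and $H^2_{dR}(M)\to H^2_P(C)$ is onto, then some Hermitian star product has a Schrödinger functional on $C$.*

*In all cases, after a real equivalence of star products, the functional is exactly $f\mapsto\int_C\iota^*f\,\mu$.*

Case (a) covers every closed hypersurface, hence every regular energy surface, because then $\Lambda^2N=0$. No group action or invariance of $\star$ is assumed anywhere.

By (b) and [B], a closed Lagrangian submanifold carries a Schrödinger functional if and only if $\iota^*c(\star)=0$. Since $c(\star_W)=0$ [BNPW], this includes the non-projectable Lagrangians of $T^*Q$. This special case could also be deduced from [BNW] with Weinstein's neighbourhood theorem.

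Next let $B\subset\mathbb R^m$ be open, and let $M=T^*B\times\mathbb R^{2n}=T^*(B\times\mathbb R^n)$, with coordinates $(b,\tau,x)$. Let $A=\sum A_j(b,x)\,db^j$ be real. Write $d$ for the differential in $b$. Extend bilinear operations to one-forms by the rule $\{A,A'\}=\sum\{A_j,A'_k\}\,db^j\wedge db^k$. The graph $C_A=\{\tau_j=A_j\}$ is coisotropic exactly when $A$ is *flat*:
$$dA+\tfrac12\{A,A\}=0 .$$
For closed $\beta\in\lambda\Omega^2(B)[[\lambda]]$, let $\star_\beta$ be the magnetic Weyl product of [BNPW], recalled in §4. Every star product is equivalent near $C_A$ to some $\star_\beta$.

**Theorem 2 (criterion for graphs).** *The product $\star_\beta$ has a representation on $C_A$ if and only if there is a one-form $\hat A=A+O(\lambda)$ with*
$$d\hat A+\frac1{2i\lambda}[\hat A,\hat A]_\star=\beta,\tag{2}$$
*where $\star$ is the Moyal product in $x$. For real $\beta$, it has a Schrödinger functional on $C_A$ if and only if (2) has a real solution.*

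**Theorem 3 (positivity is a further obstruction).** *There are a cotangent bundle, a closed coisotropic submanifold $C$, and Hermitian star products $\star_s$, $s\in\mathbb R$, with $c(\star_s)=s\,c(\star_1)$, such that:*

- *every $\star_s$ has a representation on $C$;*
- *$\star_s$ has a Schrödinger functional on $C$ if and only if $s\ge0$.*

**Theorem 4 (a non-quantizable coisotropic submanifold).** *Standard symplectic $\mathbb R^{18}$ contains a closed connected coisotropic submanifold $C$ of codimension 5 with the following property. For no star product on any neighbourhood of $C$ is there a $\mathbb C[[\lambda]]$-bilinear module structure on $C^\infty(C)[[\lambda]]$ deforming $f\cdot u=(\iota^*f)u$.*

So the surjectivity hypotheses in (b) and (d) cannot be dropped. Theorem 4 also shows that no star product makes $I[[\lambda]]$ a left ideal. Thus Lu's "coisotropic creed" [Lu] fails already in flat phase space. To my knowledge, no example obstructing all star products was known.

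### Quoted results

Let $\delta$ be the Hochschild differential on cochains. In low degrees, $\delta D(f)=[\iota^*f,D]$ and $\delta\phi(f,g)=\iota^*f\,\phi(g)-\phi(fg)+\phi(f)\,\iota^*g$.

**(F1)** For a $\delta$-cocycle of degree $k=1,2$, the antisymmetrized restriction to $I$ is a section of $\Lambda^kN\otimes\mathbb C$. The cocycle is a coboundary if and only if this section vanishes. The local statement is in [BGHHW]. It globalizes by a partition of unity, because $\delta$ commutes with left multiplication by functions on $C$.

**(F2)** On a symplectic manifold with a fixed symplectic connection, each closed $\Omega\in\lambda\Omega^2(M)[[\lambda]]$ defines a Fedosov product $\star_\Omega$ of class $[\Omega]$. The class classifies star products up to equivalence, commutes with restriction to open sets, and is additive under tensor products. Hermitian products have real class, and $\star_\Omega$ is Hermitian for real $\Omega$. Adding $\lambda^k\sigma$ to $\Omega$ changes $f\star_\Omega g$ by $\pm\frac i2\lambda^{k+1}\sigma(X_f,X_g)+O(\lambda^{k+2})$. See [N] and [Wa, Chapter 6].

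**(F3)** A star product has a representation on a closed Lagrangian submanifold if and only if $\iota^*c(\star)=0$ [B].

**(F4)** $c(\star_\beta)=\pm[\beta]$ [BNPW].

**(F5)** A closed oriented surface $\Sigma$ of genus 2 has a flat $SL_2(\mathbb R)$ vector bundle $\mathbb E$ of Euler number 1 [Mi]. The symmetric cup product form on $H^1(\Sigma;\mathbb E)$ has signature $\pm4$ times the Euler number [Me].

## 2. Functionals and $*$-representations

**Proposition 5.** *(i) A Schrödinger functional is positive, with Gel'fand ideal $\mathcal A_C\cap\ker R$. The map $R$ identifies its GNS space isometrically with $C_0^\infty(C)[[\lambda]]$, and its GNS representation with a $*$-representation on $C$.*

*(ii) If $\rho$ is a $*$-representation on $C$, then $\omega(f)=\int_C(\rho(f)1)\,\mu$ is a Schrödinger functional. A real equivalence turns it into $\int_C\iota^*f\,\mu$.*

*Proof.* (i) Extend a function $u$ on $C$ to a function $E_0u$ on $M$, using a tubular retraction and a cutoff. Then $RE_0=\mathrm{id}+O(\lambda)$ is an invertible series of differential operators, and $E=E_0(RE_0)^{-1}$ satisfies $RE=\mathrm{id}$. So $R$ maps $\mathcal A_C$ onto $C_0^\infty(C)[[\lambda]]$. Now (1) gives the positivity, the Gel'fand ideal and the isometry. The GNS representation becomes $\rho(f)u=R(f\star Eu)$. This is a series of 1-cochains with leading term $\iota^*$.

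(ii) Put $Rf=\rho(f)1$. Then $\omega(\bar f\star g)=\int(\rho(f)^*Rg)\,\mu=\langle Rf,Rg\rangle$. In the same way $\omega(\bar f)=\overline{\omega(f)}$.

The operator $\rho(1)$ is an invertible idempotent, so $R1=1$. Write $R=\iota^*(\mathrm{id}+\sum\lambda^rS_r)$ with $S_r1=0$, and put $S=\mathrm{id}+\sum\lambda^r\operatorname{Re}S_r$. Since $\omega$ is real, $\omega(f)=\int\iota^*(Sf)\,\mu$. Transport $\star$ by $S$. ∎

Conjugation by a positive function changes $\mu$ to any other positive density. So the existence of a $*$-representation does not depend on $\mu$.

## 3. Proof of Theorem 1

We add the involution to the order-by-order obstruction theory of [B, BGHHW]. The idea in (d) of absorbing obstructions into the characteristic class comes from holomorphic quantization [NT]; see also [LYY].

For 1- and 2-cochains put $\phi^\dagger(f)=\phi(\bar f)^*$ and $\Delta^\dagger(f,g)=\Delta(\bar g,\bar f)^*$. These are again cochains, and $(\delta\phi)^\dagger=\delta(\phi^\dagger)$. If $\rho$ is multiplicative modulo $\lambda^2$, taking commutators gives
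$$[\rho_1(f),u]=iX_fu\qquad(f\in I,\ u\in C^\infty(C)).\tag{3}$$

**Cases (a) and (d).** Suppose that $\rho=\iota^*+\dots+\lambda^k\rho_k$ satisfies $\rho^\dagger=\rho$ and
$$\Delta(f,g):=\rho(f)\rho(g)-\rho(f\star g)=\lambda^{k+1}\Delta_{k+1}(f,g)+O(\lambda^{k+2}).$$
This holds for $k=0$. We have $\Delta^\dagger=\Delta$, and associativity gives
$$\rho(f)\Delta(g,h)-\Delta(f\star g,h)+\Delta(f,g\star h)-\Delta(f,g)\rho(h)=0.$$
Hence $\delta\Delta_{k+1}=0$. By (F1),
$$\Delta_{k+1}(f,g)-\Delta_{k+1}(g,f)=i\,\varepsilon(f,g)\qquad(f,g\in I)$$
for a section $\varepsilon$ of $\Lambda^2N\otimes\mathbb C$. It is real because $\Delta^\dagger=\Delta$. For $k=0$ we have $\varepsilon(f,g)=-\iota^*\{f,g\}=0$.

Let $k\ge1$, and put $F(f,g)=[\rho(f),\rho(g)]-\rho([f,g]_\star)$. The Jacobi identity gives
$$\sum_{\rm cyclic}\Big([\rho(f),F(g,h)]+F(f,[g,h]_\star)\Big)=0 .$$
For $f,g,h\in I$, the coefficient of $\lambda^{k+2}$ is $-d_C\varepsilon(f,g,h)$, by (3). So $\varepsilon$ defines a class in $H^2_P(C)$.

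In case (a) this class is zero. In case (d) we work with $\star_\Omega$, starting from $\Omega=0$. By (F2), adding a real closed form $\lambda^k\sigma$ to $\Omega$ preserves the induction hypothesis and changes $\varepsilon$ by $\pm\sigma(X_f,X_g)$. Choose $\sigma$ so that the class becomes zero.

Now let $Y$ be a real vector field along $C$. As a cochain it satisfies $\delta Y=0$ and $Y^\dagger=Y$. So replacing $\rho$ by $\rho+\lambda^kY$ preserves the induction hypothesis. It changes $i\varepsilon(f,g)$ by
$$[\rho_1(f),Yg]+[Yf,\rho_1(g)]-iY\{f,g\}=i\,d_CY(f,g).$$
For $k=1$ there is one more term, $[Yf,Yg]$, which is zero. We can therefore arrange $\varepsilon=0$.

By (F1), $\Delta_{k+1}=-\delta\phi$ for some $\phi$. Setting $\rho_{k+1}=\frac12(\phi+\phi^\dagger)$ completes the induction step. Each coefficient is changed only finitely often, so the limit is a $*$-representation.

**Case (b).** Representations depend only on germs along $C$, so we may assume that $M$ is a tubular neighbourhood of $C$. If $\rho$ is a representation, so is $\rho^\dagger$. Suppose that $\rho-\rho^\dagger=\lambda^k\phi+O(\lambda^{k+1})$ with $k\ge1$.

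Then $\delta\phi=0$ and $\phi^\dagger=-\phi$. So $\phi|_I=iY$ for a real section $Y$ of $N$. Subtract the commutator identities for $\rho$ and $\rho^\dagger$. At order $\lambda^{k+1}$, for $f,g\in I$, this gives
$$[\phi(f),\rho_1(g)]+[\rho_1^\dagger(f),\phi(g)]-i\phi(\{f,g\})=0 .$$
By (3), $d_CY=0$. By hypothesis there is a real closed one-form $\alpha$ on $M$ with $Y(f)=\iota^*(\alpha(X_f))$ for $f\in I$.

Write $\alpha=dh$ locally. Then $Lf=\frac1{i\lambda}[f,h]_\star$ is a globally defined derivation, with leading term $L_0f=\alpha(X_f)$. By (F1), $\phi=i\,\iota^*L_0+\delta D$ for a differential operator $D$ on $C$. The representation
$$\rho'(f)=e^{\lambda^kD/2}\,\rho\big(e^{-i\lambda^kL/2}f\big)\,e^{-\lambda^kD/2}$$
equals $\rho-\frac12\lambda^k\phi$ modulo $\lambda^{k+1}$. Hence $\rho'-\rho'^\dagger=O(\lambda^{k+1})$. Iterating gives a $*$-representation.

**Case (c).** The map $(\iota,\pi)$ embeds $C$ as a closed Lagrangian submanifold of $M\times M_{\rm red}^-$, where the minus sign reverses the symplectic form. This device is used in [B].

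Write $\iota^*c(\star)=\pi^*\gamma$. Since $c(\star)$ is real, we may take $\gamma$ real. Choose a Hermitian product $\star'$ on $M^-_{\rm red}$ of class $-\gamma$. By (F2) and (F3), $\star\otimes\star'$ has a representation on $C$. For a Lagrangian submanifold $H_P=H_{dR}$, so (b) gives a $*$-representation. Restrict it to functions on $M$.

Proposition 5 now finishes the proof of Theorem 1. ∎

**The WKB expansion.** Let $\rho$ be a $*$-representation on $C$, and let $H$ be a real Hamiltonian with constant value $\mathcal E$ on $C$. By (3) and the symmetry of $\rho_1(H)$,
$$\rho_1(H)=i\big(X_H+\tfrac12\operatorname{div}_\mu X_H\big)+v$$
for a real function $v$. For $u=\sum\lambda^ru_r$, the equation $\rho(H)u=\mathcal Eu$ is therefore the recursive system of transport equations
$$\rho_1(H)u_r=-\sum_{s=2}^{r+1}\rho_s(H)u_{r+1-s}.$$
So the WKB theorem of [BNW] extends to every case of Theorem 1.

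## 4. Coisotropic graphs

Normalize $\{b^j,\tau_k\}=\delta^j_k$. For a local one-form $\alpha=O(\lambda)$ on $B$, define by Taylor expansion
$$T_\alpha=\exp\int_{-1/2}^{1/2}\sum_j\alpha_j(b+i\lambda s\,\partial_\tau)\,\partial_{\tau_j}\,ds .$$
Then $T_{\alpha+\alpha'}=T_\alpha T_{\alpha'}$, and $T_{dh}=\exp(\frac1{i\lambda}[h,\cdot]_\star)$ is an automorphism of the Moyal product $\star$ on $M$. Hence the local formulas
$$f\star_\beta g=T_\alpha^{-1}(T_\alpha f\star T_\alpha g),\qquad d\alpha=\beta,$$
define a global star product. It is Hermitian if $\beta$ is real.

The series independent of $\tau$ form a subalgebra $\mathcal B$, whose product is the Moyal product in $x$. We have
$$[\tau_j,u]=-i\lambda\,\partial_ju\quad(u\in\mathcal B),\qquad[\tau_j,\tau_k]=-i\lambda\,\beta_{jk}.$$
So the commutators of the elements $K_j=\tau_j-\hat A_j$ lie in $\mathcal B$, and **equation (2) says exactly that the $K_j$ commute**.

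Identify $C=C_A$ with $B\times\mathbb R^{2n}$ and take $\mu=db\,dx$. Recall that $\int u\star v=\int uv$ on $\mathcal B$ if one factor has compactly supported coefficients.

### Proof of Theorem 2

*Necessity.* Let $\rho$ be a representation, and let $e=1+O(\lambda)$ be an element of $C^\infty(C)[[\lambda]]$. The map $\mathcal B\to C^\infty(C)[[\lambda]]$, $u\mapsto\rho(u)e$, is the identity modulo $\lambda$, hence bijective. Define $\hat A_j\in\mathcal B$ by $\rho(\hat A_j)e=\rho(\tau_j)e$. Then $\hat A=A+O(\lambda)$, and each $K_j$ kills $e$. So $[K_j,K_k]\in\mathcal B$ kills $e$ and must vanish. This proves (2).

Now let $\rho$ be a $*$-representation. Integration by parts gives $\int\rho(u)1=\int uw$ for compactly supported $u\in\mathcal B$, with a real series $w=1+O(\lambda)$. Let $z$ be the $\star$-power $w^{-1/2}$, defined by the binomial series, and choose $e=\rho(z)1$. For compactly supported $u,v$,
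$$\langle\rho(u)e,\rho(v)e\rangle=\int z\star\bar u\star v\star z\star w=\int\bar uv .$$
Under this isometry, $\rho(\tau_j)$ becomes the operator
$$u\mapsto-i\lambda\,\partial_ju+u\star\hat A_j.\tag{4}$$
Its adjoint is given by the same formula with $\hat A_j$ conjugated. Since $\rho(\tau_j)$ is symmetric, $\hat A$ is real.

*Sufficiency.* Let $\mathcal P$ be the subalgebra of series whose coefficients are polynomial in $\tau$, and put $\kappa_j=\tau_j-A_j$. The map $u\kappa^\nu\mapsto u\star_\beta K^\nu$, with $\star_\beta$-powers on the right, is the identity modulo $\lambda$. So it is a bijection of $\mathcal P$. As the $K_j$ commute, it follows that
$$\mathcal P=\mathcal B\oplus\sum_j\mathcal P\star_\beta K_j .$$
Let $R=\sum\lambda^rR_r$ be the projection onto $\mathcal B$. Its kernel is a left ideal, and $R_0=\iota^*$.

We claim that each $R_r$ is an operator along $C$. Write $f\star_\beta K_j=f\kappa_j+\sum_{s\ge1}\lambda^sD_{s,j}f$. Then
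$$R_r(f\kappa_j)=-\sum_{s=1}^rR_{r-s}(D_{s,j}f).$$
By induction, the right side is an operator along $C$ of some finite order $l$. Hence $L_\nu u=R_r(u\kappa^\nu)$ is a differential operator in $u$, and it vanishes for $|\nu|>l+1$. So $R_r=\sum_\nu L_\nu\,\iota^*\partial_\tau^\nu/\nu!$, which proves the claim.

Extend $R$ to all functions by this formula, and put $\rho(f)u=R(f\star_\beta u)$. This is multiplicative on $\mathcal P$. It is then multiplicative everywhere, because polynomials realize all finite jets.

The subalgebra $\mathcal B$ acts by left multiplication, and $\tau_j$ acts by (4). If $\hat A$ is real, the representations $\rho$ and $\rho^\dagger$ agree on these generators. They therefore agree on $\mathcal P$, and hence everywhere. Apply Proposition 5. ∎

**Lemma 6.** *Suppose that some star product on a neighbourhood $W$ of $C_A$ has a module structure as in Theorem 4. Then (2) is solvable for some $\beta$.*

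*Proof.* Denote the action by $\rho$. Let $f$ vanish near $C_A$. Choose $\chi$ equal to 1 near $\operatorname{supp}f$ and to 0 on $C_A$. Then $f=f\star\chi$, so $\rho(f)=\rho(f)\rho(\chi)^k=O(\lambda^k)$ for every $k$. Thus $\rho(f)=0$.

Using a cutoff, we may therefore shrink $W$ to a tubular neighbourhood, which is homotopy equivalent to $B$. By (F2) and (F4), we may then assume that the product is some $\star_\beta$. The first paragraph of the necessity proof now applies, since it did not use that $\rho$ is differential. ∎

### The obstruction at a rest point

Write the Moyal product in $x$ as $\sum_r\frac1{r!}(i\lambda/2)^rP^r$. Then
$$\tfrac1{i\lambda}[u,v]_\star=\{u,v\}-\tfrac{\lambda^2}{24}P^3(u,v)+O(\lambda^4).$$

Call $x_0$ a *rest point* of a flat form $A$ if $\partial_xA(b,x_0)=0$ for all $b$. Let $A^{(k)}$ be the Taylor term of degree $k$ at $x_0$. Flatness shows that $\nabla=d+\{A^{(2)},\cdot\}$ is a flat connection on the polynomials of each degree, and that $\nabla A^{(3)}=0$. The pairing $\{\,,\}$ on linear functions and the pairing $P^3$ on cubics are parallel.

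Let $\mathbb V$ be the flat bundle of real linear functions. Define
$$\mathcal Q:H^1(B;\mathbb V)\to H^2(B),\quad[a]\mapsto\tfrac12[\{a,a\}],\qquad\Theta=[P^3(A^{(3)},A^{(3)})]\in H^2(B).$$
These data do not depend on the Darboux coordinates at $x_0$. For linear changes this is clear. A change tangent to the identity fixes $A^{(2)}$ and alters $A^{(3)}$ by $\nabla c$ for a cubic $c$.

The class $\Theta$ is the theta-graph class familiar from Rozansky–Witten theory. The next lemma is a form of Bordemann's third-order obstruction [B], restricted to one leaf.

**Lemma 7.** *If $\hat A$ solves (2) with $\beta=\sum\lambda^r\beta_r$, then at every rest point*
$$[\beta_2]=\mathcal Q(y)-\tfrac1{48}\Theta\quad\text{for some }y\in H^1(B;\mathbb V)\otimes\mathbb C .$$
*If $\hat A$ is real, $y$ can be taken real.*

*Proof.* Write $\hat A=A+\lambda a+\lambda^2a'+\cdots$. At orders $\lambda$ and $\lambda^2$, equation (2) reads
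$$da+\{A,a\}=\beta_1,\qquad da'+\{A,a'\}+\tfrac12\{a,a\}-\tfrac1{48}P^3(A,A)=\beta_2 .$$
The linear Taylor term of the first equation is $\nabla a^{(1)}=0$. Evaluate the second equation at $x_0$ and take $y=[a^{(1)}]$. ∎

## 5. Proof of Theorem 3

Take $\Sigma$ and $\mathbb E$ from (F5). The Euler number is nonzero, so $H^0(\Sigma;\mathbb E)=0$. By duality $H^2(\Sigma;\mathbb E)=0$. Hence $\dim H^1(\Sigma;\mathbb E)=4$, and the cup product form is definite.

The boundary of a tubular neighbourhood of $\Sigma\subset\mathbb R^3\subset\mathbb R^4$ is $\Sigma\times S^1$. Let $B\subset\mathbb R^4$ be a tubular neighbourhood of this hypersurface. Let $\ell$ be the flat real line bundle on $S^1$ with holonomy $-1$, and let $\mathbb E^-$ be $\mathbb E$ with the opposite symplectic form. On $B$ put
$$\mathbb V=\mathbb E\oplus(\mathbb E^-\otimes\ell).$$
By the Künneth formula, $H^1(B;\mathbb V)=H^1(\Sigma;\mathbb E)$.

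We have $c_1(\mathbb V)=0$, and $B$ is homotopy equivalent to a 3-complex. So $\mathbb V$ is trivial as a symplectic vector bundle. In a trivialization its connection is $d+\{A,\cdot\}$, where $A$ is flat and quadratic in $x\in\mathbb R^4$. Let $C=C_A\subset T^*(B\times\mathbb R^2)$. The origin is a rest point with $\Theta=0$.

Orient $\Sigma$ so that $\int_\Sigma\mathcal Q$ is positive definite. Choose a real closed $\mathbb V$-valued one-form $a$ such that $\sigma=\frac12\{a,a\}$ satisfies $\int_\Sigma\sigma=1$. Let $\star_s=\star_\beta$ with $\beta=s\lambda^2\sigma$.

Moyal and Poisson brackets agree on polynomials of degree at most 2. Hence
$$\hat A=A+\lambda\sqrt s\,a$$
solves (2) for every real $s$, and it is real for $s\ge0$. Conversely, if (2) has a real solution, Lemma 7 gives $s=\int_\Sigma\mathcal Q(y)\ge0$. Theorem 2 finishes the proof. ∎

## 6. Proof of Theorem 4

We construct a flat form with two rest points. Both will have $H^1(B;\mathbb V)=0$, but their classes $\Theta$ will differ. Lemma 7 then excludes every $\beta$.

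### Step 1. A commutator lemma

Write $\mathbb R^6$ as three planes $x_i=(q_i,p_i)$, with $\{q_i,p_i\}=1$. Let $\Gamma\cong(\mathbb Z/2)^2$ act by changing the sign of an even number of planes. We use the following notation.

- $G$ is the group of germs at $0$ of $\Gamma$-equivariant symplectomorphisms fixing $0$.
- $G_d$, for $d\ge3$, is the normal subgroup of germs $x+O(|x|^{d-1})$, and $G_\infty=\bigcap G_d$.
- $\mathfrak g_d$ is the space of real invariant homogeneous polynomials of degree $d$.
- $\exp u$ is the time-one flow of $X_u$, and $[\psi,h]=\psi h\psi^{-1}h^{-1}$.

Taking leading Taylor terms shows that $\exp$ identifies $\mathfrak g_d$ with $G_d/G_{d+1}$, and that this group is central in $G_3/G_{d+1}$.

Let $\xi_1,\dots,\xi_6$ be the functions $q_i^2/2$ and $p_i^2/2$. Let $\xi_7=-\xi_8=-(\log2)\,q\cdot p$. Put $h_a=\exp\xi_a\in G$, so that $h_7(q,p)=(2q,p/2)$.

**Lemma 8.** *Every $r\in G_4$ equals $\prod_{a=1}^8[\psi_a,h_a]$ for some $\psi_a\in G_4$.*

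*Proof. The formal part.* Suppose that $U_1,\dots,U_6$ are invariant polynomials vanishing to order 4, with $\prod_{a\le6}[\exp U_a,h_a]\equiv r$ modulo $G_d$. For $d=4$ we can take $U_a=0$. Adding $u_a\in\mathfrak g_d$ to $U_a$ multiplies the product, modulo $G_{d+1}$, by
$$\exp\sum_a\big(1-e^{-X_{\xi_a}}\big)u_a .$$

On homogeneous polynomials of degree $d$, each $X_{\xi_a}$ is a nilpotent operator $q_i\partial_{p_i}$ or $-p_i\partial_{q_i}$. So $1-e^{-X_{\xi_a}}$ has the same image as $X_{\xi_a}$, namely the multiples of $q_i$ or of $p_i$. These images span all homogeneous polynomials of degree $d$. Averaging over $\Gamma$ shows that the sum above takes every value in $\mathfrak g_d$. So the congruence can be improved to $G_{d+1}$.

By Borel's lemma and averaging, the resulting formal series $U_a$ are Taylor series of invariant smooth functions. Put $\psi_a=\exp U_a$ for $a\le6$. It remains to write an arbitrary $r\in G_\infty$ as $[\psi_7,h_7][\psi_8,h_8]$.

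*Splitting the remainder.* Write $r(q,p)=(q',p')$ by means of a generating function:
$$p=p'+\partial_qS(q,p'),\qquad q'=q+\partial_{p'}S(q,p').$$
Here $S$ is invariant and vanishes to infinite order at $0$. Let $\chi$ be a smooth function of $|q|^2/(|q|^2+|p'|^2)$, equal to 0 for $|q|\le|p'|$ and to 1 for $|q|\ge2|p'|$.

Then $\chi S$ is smooth and generates a germ $r_7\in G_\infty$. Near $0$, this germ is the identity on the cone $|q|\le|p|$ and equals $r$ on the cone $|q|\ge3|p|$. So $r=r_7r_8$, where $r_8\in G_\infty$ is the identity on the second cone.

Cut off the generating functions of $r_7$ and $r_8$ radially in a small ball, where they are $C^2$-small. This gives compactly supported equivariant symplectic representatives. Moreover $r_7-\mathrm{id}$ vanishes to infinite order along $\{q=0\}$, and $r_8-\mathrm{id}$ along $\{p=0\}$.

*An infinite product.* The following device goes back to Sternberg's linearization theorem and to Mather's commutator trick. Put $w=r_7-\mathrm{id}$. Then $|\partial^\nu w(q,p)|\le c_{\nu,k}|q|^k$ for all $\nu$ and $k$. The maps $g_n=h_7^nr_7h_7^{-n}$ satisfy
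$$g_n(q,p)-(q,p)=h_7^n\,w(2^{-n}q,2^np).$$
On the unit ball, this difference has $C^l$-norm $O(2^{n(l+1-k)})$ for every $k$. So these norms are summable for each $l$.

In particular $|g_n(x)|\le(1+\epsilon_n)|x|$ with $\sum\epsilon_n<\infty$. Hence all compositions $g_j\circ\dots\circ g_n$ map a fixed small ball into the unit ball. The chain rule and induction on $l$ bound them there uniformly in each $C^l$.

Put $\Psi_n=g_0\circ\dots\circ g_n$. The differences $\Psi_{n+1}-\Psi_n=\Psi_n\circ g_{n+1}-\Psi_n$ are then summable in each $C^l$ on a smaller ball. So $\Psi_n$ converges to a germ $\psi_7\in G_\infty$. The identity $\Psi_{n+1}=r_7h_7\Psi_nh_7^{-1}$ gives $r_7=[\psi_7,h_7]$ in the limit.

Exchanging the roles of $q$ and $p$ gives $r_8=[\psi_8,h_8]$. ∎

### Step 2. A flat form with $\Theta\neq0$

**Lemma 9.** *Let $\Sigma$ be a closed oriented surface of genus 9. There are a ball $\mathbb D\subset\mathbb R^6$ about $0$ and a flat real one-form $A^\Sigma(b,x)$ on $\Sigma$, defined for $x\in\mathbb D$, which is $\Gamma$-invariant, is $O(|x|^2)$, and has $\int_\Sigma\Theta=\pm12$ at $x=0$.*

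*Proof.* View $\Sigma$ as a sphere with nine one-holed tori attached. Choose standard generators $\gamma_a,\gamma_a'$ of $\pi_1\Sigma$, one pair for each torus, with $\prod_{a=0}^8[\gamma_a,\gamma'_a]=1$. Put $f=q_1q_2q_3$ and $g=p_1p_2p_3$. Both lie in $\mathfrak g_3$, and $P^3(f,g)=6$.

Apply Lemma 8 to $r=[\exp f,\exp g]^{-1}\in G_4$. This gives a homomorphism $\varrho:\pi_1\Sigma\to G$ with
$$\gamma_0\mapsto\exp f,\quad\gamma_0'\mapsto\exp g,\quad\gamma_a\mapsto\psi_a,\quad\gamma'_a\mapsto h_a\quad(1\le a\le8).$$
Let $\bar\varrho$ be its image in the Lie group $\bar G=G/G_4$ of 2-jets. There the $\psi_a$ are trivial. In the Lie algebra $\mathfrak g_2\oplus\mathfrak g_3$ of $\bar G$, the elements $f$ and $g$ commute.

Consider
$$\bar A=f\,\eta+g\,\eta'+\sum_{a=1}^8\xi_a\,\eta_a ,$$
where $\eta,\eta'$ are closed one-forms supported inside torus $0$, and $\eta_a$ is a closed one-form supported inside torus $a$. On each torus $\bar A$ is closed and takes values in an abelian subalgebra. So it is a flat $\bar G$-connection. Choose the periods in $\{0,\pm1\}$ so that its holonomy is $\bar\varrho$. Then $\int\eta\wedge\eta'=\pm1$.

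Parallel transport gives a map $\bar F:\tilde\Sigma\to\bar G$ on the universal cover, with
$$(\partial_j\bar F)\circ\bar F^{-1}=X_{\bar A_j},\qquad\bar F(\gamma b)=\bar F(b)\,\bar\varrho(\gamma)^{-1}.$$

We lift $\bar F$ to $G$. Let $s(b)$ be the polynomial map of degree at most 2 representing $\bar F(b)$. Choose a real $\chi\in C_0^\infty(\tilde\Sigma)$ with $\sum_\gamma\chi(\gamma b)=1$, and form the locally finite sum
$$F_0(b)=\sum_\gamma\chi(\gamma b)\;s(\gamma b)\circ\varrho(\gamma).$$
This is a smooth family of $\Gamma$-equivariant germs of diffeomorphisms. It has 2-jet $\bar F(b)$ and satisfies $F_0(\gamma b)=F_0(b)\varrho(\gamma)^{-1}$.

Let $\varpi$ be the standard symplectic form. The forms $\varpi_b=F_0(b)_*\varpi$ depend only on the image of $b$ in $\Sigma$, and $\varpi_b=\varpi+O(|x|^2)$. Moser's method with the radial primitive gives equivariant germs $m_b=\mathrm{id}+O(|x|^3)$, smooth in $b\in\Sigma$, with $(m_b)_*\varpi_b=\varpi$. So $F(b)=m_b\circ F_0(b)$ lies in $G$. It has the same 2-jet and the same transformation law as $F_0$.

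Define $A^\Sigma=O(|x|^2)$ by $X_{A^\Sigma_j}=(\partial_jF)\circ F^{-1}$. This form is $\Gamma$-invariant and descends to $\Sigma$. It is flat, because the fields $\partial_j+X_{A_j^\Sigma}$ are push-forwards of the commuting fields $\partial_j$. Since $\Sigma$ is compact, all of this holds on one ball $\mathbb D$.

The 3-jet of $A^\Sigma$ is $\bar A$. Therefore $\int_\Sigma\Theta=2P^3(f,g)\int\eta\wedge\eta'=\pm12$. ∎

### Step 3. Killing $H^1$ and varying $\Theta$

Add a fourth plane $x_4$, and put
$$J_1=\tfrac\pi2\big(|x_1|^2+|x_2|^2+|x_4|^2\big),\qquad J_2=\tfrac\pi2\big(|x_2|^2+|x_3|^2\big).$$
On the four planes, $\exp J_1$ acts by the signs $(-,-,+,-)$ and $\exp J_2$ by $(+,-,-,+)$. Let $O_\theta$ be the restriction of $\exp(\theta_1J_1+\theta_2J_2)$ to $\mathbb R^6$.

On $B_0=\Sigma\times\mathbb R^2/\mathbb Z^2$, for $t\in[0,1]$ and $(x,x_4)\in\mathbb D\times\mathbb R^2$, define
$$A^t=J_1\,d\theta_1+J_2\,d\theta_2+t^{-2}A^\Sigma(b,\,tO_\theta^{-1}x).$$
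This is periodic in $\theta$ by $\Gamma$-invariance. It is smooth at $t=0$ because $A^\Sigma=O(|x|^2)$.

The form $A^t$ is flat. Indeed, the rescaling $u\mapsto t^{-2}u(t\,\cdot)$ preserves Poisson brackets, and $\partial_{\theta_k}+X_{J_k}$ kills the last term. Flatness persists if $t$ is replaced by a function of $|x_4|^2$, since such a function Poisson commutes with all components of $A^t$.

The origin is a rest point. Its bundle $\mathbb V$ is a sum of four flat bundles, one for each plane. On each summand the torus holonomy is scalar, and at least one of the two circles acts by $-1$. By the Künneth formula,
$$H^1(B_0;\mathbb V)=0 .$$
The form $A^0$ is quadratic, so it has $\Theta=0$. For $A^1$ we have $\int_\Sigma\Theta=\pm12$.

### Step 4. A closed submanifold of $\mathbb R^{18}$

Let $Z=\{(r,\varphi):\epsilon/2<r<3\epsilon/2,\ \varphi\in\mathbb R\}$, with the form $r\,dr\wedge d\varphi$. It is the cotangent bundle of an interval, hence symplectomorphic to $\mathbb R^2$. The map
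$$j:Z\to\mathbb C=\mathbb R^2,\qquad j(r,\varphi)=re^{i\varphi}-\epsilon,$$
is a symplectic immersion with $|j|<3\epsilon$. It vanishes at $z_1=(\epsilon,0)$ and at $z_0=(\epsilon,2\pi)$. Take $\epsilon$ so small that $j(Z)^3$ is relatively compact in $\mathbb D$.

Choose a smooth $\zeta:[0,\infty)\to[0,1]$ equal to 1 near $0$ and to 0 on $[\epsilon^2,\infty)$. Define $t:Z\to[0,1]$ by $t=\zeta(|j|^2)$ for $|\varphi|\le\pi$, and $t=0$ elsewhere. It is smooth, because $|j|>\epsilon$ near $\varphi=\pm\pi$. It is locally a function of $|j|^2$. It equals 1 near $z_1$ and 0 near $z_0$.

Pull $A^t$ back by $j\times j\times j\times j$, taking for $t$ this function of the fourth factor. We obtain a bounded flat form $A'$ on $B_0$, defined on all of $Z^4\cong\mathbb R^8$. For $\nu=0,1$ it agrees with $A^\nu$, in Darboux coordinates, near the rest point $(z_1,z_1,z_1,z_\nu)$.

Taking boundaries of tubular neighbourhoods twice embeds $B_0$ as a hypersurface in $\mathbb R^5$. Extend this to an embedding of $B_0\times[-1,1]$, with last coordinate $s$, and let $B$ be the interior of the image. On $B$ put
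$$A=A'+\frac{ds}{1-s^2}.$$
The added term is closed and independent of the point of $\mathbb R^8$. So it affects neither flatness nor the data at the rest points. It forces $|A|\to\infty$ as $b\to\partial B$, uniformly on $\mathbb R^8$. Hence $C=C_A$ is closed in $T^*\mathbb R^5\times\mathbb R^8=\mathbb R^{18}$. It is connected and coisotropic, of codimension 5.

Suppose that some star product near $C$ had a module structure as in Theorem 4. By Lemma 6, equation (2) would be solvable for some $\beta$. Since $H^1(B;\mathbb V)=0$ at both rest points, Lemma 7 would give
$$\int_\Sigma\beta_2=0\quad(\nu=0)\qquad\text{and}\qquad\int_\Sigma\beta_2=\mp\tfrac14\quad(\nu=1).$$
This contradiction proves Theorem 4. ∎

## References

[B] M. Bordemann, *(Bi)modules, morphismes et réduction des star-produits: le cas symplectique, feuilletages et obstructions*, arXiv:math/0403334.

[BGHHW] M. Bordemann, G. Ginot, G. Halbout, H.-C. Herbig, S. Waldmann, *Formalité $G_\infty$ adaptée et star-représentations sur des sous-variétés coïsotropes*, arXiv:math/0504276.

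[BNPW] M. Bordemann, N. Neumaier, M. Pflaum, S. Waldmann, *On representations of star product algebras over cotangent spaces on Hermitian line bundles*, arXiv:math/9811055.

[BNW] M. Bordemann, N. Neumaier, S. Waldmann, *Homogeneous Fedosov star products on cotangent bundles II*, arXiv:q-alg/9711016.

[BW] H. Bursztyn, S. Waldmann, *Hermitian star products are completely positive deformations*, arXiv:math/0410350.

[CF] A. Cattaneo, G. Felder, *Relative formality theorem and quantisation of coisotropic submanifolds*, Adv. Math. 208 (2007).

[DES] M. Dippell, C. Esposito, J. Schnitzer, *Classification and reduction of homogeneous star products*, arXiv:2507.02820.

[GW] S. Gutt, S. Waldmann, *Involutions and representations for reduced quantum algebras*, arXiv:0911.1649.

[Lu] J.-H. Lu, *Moment maps at the quantum level*, Comm. Math. Phys. 157 (1993).

[LYY] N. C. Leung, Y. Yau, Z. Ye, *Deformation quantization of coisotropic A-branes*, arXiv:2611.20760.

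[Me] W. Meyer, *Die Signatur von lokalen Koeffizientensystemen und Faserbündeln*, Bonner Math. Schriften 53 (1972).

[Mi] J. Milnor, *On the existence of a connection with curvature zero*, Comment. Math. Helv. 32 (1958).

[N] N. Neumaier, *Local $\nu$-Euler derivations and Deligne's characteristic class of Fedosov star products and star products of special type*, Comm. Math. Phys. 230 (2002).

[NT] R. Nest, B. Tsygan, *Deformations of symplectic Lie algebroids, deformations of holomorphic symplectic structures, and index theorems*, Asian J. Math. 5 (2001).

[Wa] S. Waldmann, *Poisson-Geometrie und Deformationsquantisierung*, Springer, 2007.

[Wi] T. Willwacher, *A counterexample to the quantizability of modules*, arXiv:0706.0970.
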